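\documentclass[a4paper]{article}

\usepackage[width=135mm,height=215mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\sub}{\subseteq}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The probability that an element of a\\ restricted Lie algebra is nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy
\maketitle

\begin{abstract}
\noindent
Take a finite restricted Lie algebra of characteristic $p > 5$, and weight
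each maximal torus $T$ by the reciprocal of the index of its centralizer.
We prove that the weights sum to $1$, and that a random element is
nilpotent with probability equal to the weighted mean of $1/|T|$. For a
simple restricted Lie algebra of toral rank $r$ over $\mathbb{F}_q$, this
probability is $q^{-r}$. That solves Kaplansky's counting problem for these
algebras, where the answer was known for the classical and Jacobson--Witt
types. The proof combines the Fitting decomposition and torsor of
Leinster's count of nilpotent operators with M\"obius inversion over
subalgebras.
\end{abstract}

\section{Introduction}

We count the nilpotent elements of an arbitrary finite restricted Lie
algebra $\g$ of characteristic $p > 5$. The answer involves the maximal
tori $T$ of $\g$ and their centralizers $\g^T$, which are the Cartan
subalgebras. Writing $\Nil(\g)$ for the set of elements killed by some
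iterate of the $p$-map, we prove that
\[
\sum_T |\g^T| = |\g|,
\qquad
\sum_T \frac{|\g^T|}{|T|} = |\Nil(\g)|.
\]
The first equation makes the numbers $|\g^T|/|\g|$ into a probability
distribution on the maximal tori. The second says that the probability of
nilpotence is the expected value of $1/|T|$. If $\g$ is simple over
$\mathbb{F}_q$ then its maximal tori all have the same dimension $r$, so
there are $q^{\dim\g - r}$ nilpotent elements.

The earliest case is $\g = \mathfrak{gl}_n$, where Fine and
Herstein~\cite{FH} found $q^{n^2 - n}$ nilpotents in 1958. In 1968,
Steinberg~\cite{St68} showed that a connected reductive group $G$ of rank
$r$ over $\mathbb{F}_q$ has $q^{\dim G - r}$ rational unipotent elements
and equally many rational maximal tori, and in 1980, Springer~\cite{Spr}
obtained the same number of nilpotents in $\Lie(G)$. The problem of whether
the count remains a power of $q$ for the nonclassical simple Lie algebras
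goes back to Kaplansky~\cite{Kap} in 1990. For $p > 5$, the restricted ones
form four families $W$, $S$, $H$ and $K$, and Skryabin~\cite{Skr} settled
the family $W$ in 2014. Irreducibility theorems for the variety of
nilpotent elements, such as those of Premet~\cite{Pre}, Wei~\cite{Wei} and
Chen~\cite{Chen}, give the leading term as $q \to \infty$. We know of no
earlier exact count for the families $S$, $H$ and $K$, nor of a formula for
general $\g$.

Our model is Leinster's proof~\cite{Lei} of the Fine--Herstein theorem,
which in turn follows Joyal's proof~\cite{Joy} of Cayley's formula.
Leinster marks a vector and separates the subspace that it generates from
the rest of the space. The gluing of the two parts is recorded by an
arbitrary linear map. On the generated subspace, he trades an ordered basis
for an automorphism, which is possible because the bases form a torsor over
the automorphism group. The Fitting decomposition then reassembles the
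pieces.

Each of these steps has a counterpart here. The Fitting decomposition of
the $p$-map reduces our second equation to our first. The algebras of types
$W$, $S$, $H$ and $K$ consist of vector fields near a marked point, and we
separate a torus into a part that fixes the point and a part that moves it.
The moving part spans a subspace $U$ of the tangent space and induces a
semilinear automorphism of $U$. Given these data, what remains is an
arbitrary linear map, whichever automorphism was induced. Finally, trading
the automorphisms for ordered bases shows that all contributions with
$\dim U \geq 2$ cancel.

Something more is needed to reach all restricted Lie algebras, because their
building blocks include the $p$-envelopes of the many \emph{non}-restricted
simple Lie algebras. We never have to examine those. M\"obius inversion on
the lattice of subalgebras, in the manner of Hall~\cite{Hall}, computes the
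error in a minimal counterexample in two ways, and the two answers are
compatible only if $\g = [\g, \g]$. This reduction works in every
characteristic. The hypothesis $p > 5$ enters through the classification of
restricted simple Lie algebras.

\section{Background algebra}
\label{sec:bg}

Let $k$ be a finite field of order $q$ and characteristic $p$, with
algebraic closure $\bar{k}$. Lie algebras and modules are
finite-dimensional and restricted, and subalgebras and ideals are closed
under the $p$-map unless we say otherwise. \demph{Simple} always means
simple as an ordinary Lie algebra. The standard facts in the next two
paragraphs can be found in~\cite{SF}.

A \demph{torus} is an abelian Lie algebra with bijective $p$-map, and an
element is \demph{semisimple} if it lies in a torus. Subalgebras, quotients
and commuting sums of tori are tori. The subalgebra generated by one element
$x$ is abelian, so its $p$-map is additive, and the Fitting decomposition of
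that map gives $x = x_s + x_n$. This is the unique expression of $x$ as a
sum of commuting semisimple and nilpotent elements, and homomorphisms
preserve it. A Lie algebra is \demph{nil} if all its elements are nilpotent,
or equivalently if its only torus is $0$. By Engel's theorem, a nil algebra
acts strictly triangularly on every module. In particular, it remains nil
over $\bar{k}$.

Every module $M$ over a torus $t$ is semisimple. Hence the functor
$M \mapsto M^t$, taking the vectors killed by $t$, is exact. If $T$ is a
maximal torus of $\g$ then $\g^T/T$ is nil, so $T$ remains maximal over
$\bar{k}$.

Define the \demph{weight} of a torus $t \sub \g$ and the \demph{mass} of
$\g$ by
\[
w_\g(t) = \frac{|\g^t|}{|\g|},
\qquad
m(\g) = \sum_{T \text{ maximal}} w_\g(T).
\]

\begin{lemma}
\label{lemma:quot}
Let $J$ be an ideal of $\g$, and write $\g_R$ for the preimage of a torus
$R \sub \g/J$. The maximal tori of $\g$ are exactly the maximal tori $T$ of
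the algebras $\g_R$, for $R$ maximal in $\g/J$. Such a $T$ has image $R$,
and $w_\g(T) = w_{\g/J}(R)\, w_{\g_R}(T)$.
\end{lemma}

\begin{proof}
A surjection carries a maximal torus $T$ onto a maximal torus. Indeed, a
semisimple element centralizing the image of $T$ lifts, by exactness, to an
element $x$ centralizing $T$; then $x_s$ is also a lift, and $x_s \in T$.
Applying this to $\g \to \g/J$ and $\g_R \to R$ gives the description of
the maximal tori. Exactness also gives $w_\g(T) = w_{\g/J}(R) |J^T|/|J|$
and $w_{\g_R}(T) = |J^T|/|J|$.
\end{proof}

\begin{lemma}
\label{lemma:cent}
Let $t \sub \g$ be a torus and $\fc = \g^t/t$. Then $T \mapsto T/t$ is a
bijection from the maximal tori of $\g$ containing $t$ to the maximal tori
of $\fc$, with $\fc^{T/t} = \g^T/t$ and $w_\g(T) = w_\g(t)\, w_\fc(T/t)$.
Moreover, $|\Nil(\g^t)| = |\Nil(\fc)|$.
\end{lemma}

\begin{proof}
The maximal tori of $\g$ containing $t$ are the maximal tori of $\g^t$, so
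the first part follows from Lemma~\ref{lemma:quot} and exactness. If
$x \in \g^t$ lifts a nilpotent element of $\fc$ then so does $x_n$. Two
nilpotent lifts differ by a central semisimple element, and are therefore
equal.
\end{proof}

Next we bring in the M\"obius function $\mu(\cdot, \cdot)$ of the lattice of
subalgebras. We will need Weisner's theorem (\cite{Sta}, Corollary~3.9.3):
in a finite lattice with bottom $\hat{0}$ and top $\hat{1}$, if
$a \neq \hat{1}$ then $\sum_{x \wedge a = \hat{0}} \mu(x, \hat{1}) = 0$.

For a torus $t$, abbreviate $\mu(0, t)$ to $\mu(t)$. Thus, $\mu(0) = 1$ and
$\sum_{t \sub T} \mu(t) = 0$ for every torus $T \neq 0$. Summing over
\emph{all} tori of $\g$, put
\[
z(\g) = \sum_t \mu(t)\, w_\g(t).
\]
If $\g$ is nil then $z(\g) = m(\g) = 1$. More generally,
\begin{equation}
\label{eq:nilquot}
z(\g) = z(J) \quad \text{whenever $J$ is an ideal with $\g/J$ nil},
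\end{equation}
since every torus then lies in $J$ and acts trivially on $\g/J$.

\begin{lemma}
\label{lemma:zm}
Suppose that $\g$ is not nil and that every smaller Lie algebra over $k$
has mass $1$. Then $z(\g) = 1 - m(\g)$.
\end{lemma}

\begin{proof}
For $t \neq 0$, Lemma~\ref{lemma:cent} gives
$w_\g(t) = \sum_{T \supseteq t} w_\g(T)$, with $T$ running over maximal
tori. Substitute this into $z(\g)$ and use
$\sum_{0 \neq t \sub T} \mu(t) = -1$.
\end{proof}

The following is a simple instance of Crapo's complementation
formula~\cite{Cra}.

\begin{lemma}
\label{lemma:split}
Let $\fb$ be a subalgebra of $\g$, let $T \sub \g$ be any torus, and put
$s = T \cap \fb$. Then $\mu(T) = \mu(s) \sum_t \mu(t)$, where $t$ runs over
the subtori with $T = s \oplus t$.
\end{lemma}

\begin{proof}
Call the right-hand side $\nu(T)$. Then
\[
\sum_{T' \sub T} \nu(T')
=
\biggl( \sum_{s' \sub s} \mu(s') \biggr)
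\biggl( \sum_{t \sub T,\ t \cap s = 0} \mu(t) \biggr).
\]
The first factor vanishes if $s \neq 0$, and the second if
$s = 0 \neq T$. So $\nu$ satisfies the recursion that defines $\mu$.
\end{proof}

A \demph{torus structure} on a vector space $U$ is an additive bijection
$\Phi \colon U \to U$ with $\Phi(\lambda u) = \lambda^p \Phi(u)$. It is
determined by the ordered basis to which it sends a fixed ordered basis.
Here is the exchange mentioned in the Introduction.

\begin{lemma}
\label{lemma:torsor}
The sum of $\mu(U, \Phi)$ over all torus structures $\Phi$ on $U$ is $1$ if
$U = 0$, is $-(q - 1)$ if $\dim U = 1$, and is $0$ if $\dim U \geq 2$.
\end{lemma}

\begin{proof}
Let $a_d$ be the mean of $\mu(k^d, \Phi)$ over the $|\GL_d(k)|$ torus
structures on $k^d$. Fix a torus structure $\Psi$ on $k^e$, where
$e \leq d$, and consider the pairs consisting of a torus structure $\Phi$
on $k^d$ and an embedding $(k^e, \Psi) \to (k^d, \Phi)$. The embedding is a
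list of $e$ independent vectors, and it determines $\Phi$ on their span.
Extending $\Phi$ to $k^d$ amounts to completing the list to a basis. So the
pairs are in bijection with the ordered bases of $k^d$.

Each $e$-dimensional subtorus of $(k^d, \Phi)$ arises from $|\GL_e(k)|$
choices of $\Psi$ and embedding. Hence for $d \geq 1$,
\[
0 = \sum_\Phi \ \sum_{t \sub (k^d, \Phi)} \mu(t)
= |\GL_d(k)| \, (a_0 + \cdots + a_d).
\]
Since $a_0 = 1$, we get $a_1 = -1$ and $a_d = 0$ for $d \geq 2$.
\end{proof}

We now pass to vector fields. Let
$O = k[x_1, \ldots, x_n]/(x_1^p, \ldots, x_n^p)$, with maximal ideal $\fm$.
Put $W = \Der O$, let $W_0 = \fm W$ be the subalgebra preserving $\fm$, and
let $V = W/W_0 = (\fm/\fm^2)^*$ be the tangent space at the origin. The next
proof uses the familiar technique of mapping $O$ to a coinduced algebra.

\begin{lemma}
\label{lemma:straight}
Let $s \sub W_0$ be a torus, $U \sub V^s$ a subspace of dimension $d$, and
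$\Phi$ a torus structure on $U$. Then
\[
\sum_t w_{W^s}(t) = |V^s|^{-d},
\]
where the sum is over the tori $t \sub W^s$ that project bijectively onto
$U$ and whose $p$-map induces $\Phi$.
\end{lemma}

\begin{proof}
Choose an $s$-stable complement $E \cong V^*$ to $\fm^2$ in $\fm$. Write
$E = E_1 \oplus E_2$ as $s$-modules, with $E_2$ the annihilator of $U$.
Then $s$ kills $E_1 \cong U^*$, so it acts on $O' = O/(E_1)$, whose maximal
ideal we call $\fm'$. Let $u(U)$ be the restricted enveloping algebra of
$(U, \Phi)$. Its dual $B = u(U)^*$ is a truncated polynomial algebra in $d$
variables, with maximal ideal $\fn$ satisfying $\fn/\fn^2 = U^*$. The torus
$U$ acts on $B$ by derivations, with $B^U = k$ and $\Der B = B \otimes U$.
Let $s$ act trivially on $B$.

A torus $t$ as in the statement is the same as an action of $(U, \Phi)$ on
$O$ by derivations, commuting with $s$ and inducing the inclusion
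$U \to V$. Such an action gives an $s$-equivariant algebra homomorphism
\begin{equation}
\label{eq:alpha}
\alpha \colon O \to \Hom(u(U), O') = B \otimes O',
\qquad
\alpha(f)(u) = u \cdot f \bmod (E_1).
\end{equation}
It has two properties: modulo $\fn$ it is the quotient map $O \to O'$, and
the induced map $E \to \fn/\fn^2 = U^*$ is restriction to $U$.

Any algebra homomorphism with these properties is bijective on cotangent
spaces, hence surjective, hence an isomorphism by dimension. If it is also
$s$-equivariant, transporting the action of $U$ from $B \otimes O'$ to $O$
gives an action of the required kind. The two constructions are mutually
inverse, since the map~\eqref{eq:alpha} is $U$-equivariant and
$\alpha(f)(u) = (u \cdot \alpha(f))(1)$.

So we count the maps $\alpha$. Every element of the maximal ideal of
$B \otimes O'$ has $p$th power $0$, so $\alpha$ can be specified freely on
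$E$. The two properties prescribe $\alpha|_E$ modulo
$N = \fn^2 \otimes 1 + \fn \otimes \fm'$. Hence the maps $\alpha$ form a
torsor over $\Hom_s(E, N)$. As $s$-modules, $O$ is a sum of $p^d$ copies of
$O'$, and $N \oplus k^d$ is a sum of $p^d - 1$ copies. Since
$W^s = \Hom_s(E, O)$ and $V^s = \Hom_s(E, k)$, the number of tori $t$ is
\[
|W^s|^{1 - p^{-d}} \, |V^s|^{-d}.
\]
For each of them, $\alpha$ identifies $W$ with
$B \otimes \bigl( (U \otimes O') \oplus \Der O' \bigr)$, where $t$ acts only
on the first factor and $s$ only on the second. Hence
$w_{W^s}(t) = |W^s|^{p^{-d} - 1}$.
\end{proof}

For the rest of this section, assume that $p > 3$. Let $\Omega^j$ be the
module of differential $j$-forms over $O$, and write
$\xi(0) \in \bigwedge^j V^*$ for the value of a form at the origin. For each
of four types we specify a Lie algebra $A$, a subalgebra $A_0$ with
$A/A_0 = V$, an $A$-module $X$, and a set $X^\circ \sub X$ of
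\demph{nondegenerate} elements. The action is by Lie derivative.
\begin{itemize}
\item
Type $W$ ($n \geq 1$): take $A = W$, $A_0 = W_0$ and $X^\circ = X = 0$.

\item
Type $S$ ($n \geq 3$): take $A = W$, $A_0 = W_0$ and $X = d\Omega^{n - 1}$.
Here $\xi \in X^\circ$ if $\xi(0) \neq 0$.

\item
Type $H$ ($n \geq 2$ even): take $A = W$, $A_0 = W_0$ and $X = d\Omega^1$.
Here $\xi \in X^\circ$ if the bilinear form $\xi(0)$ is nondegenerate.

\item
Type $K$ ($n \geq 3$ odd): adjoin a variable $x_0$ with $x_0^p = 0$, and let
$A$ be the centralizer of $\tau = x_0 \partial_0$ among the derivations of
the enlarged algebra. Thus, $A = W \oplus O\tau$. Take
$A_0 = W_0 \oplus O\tau$ and $X = x_0 \Omega^1$. Here
$x_0\theta \in X^\circ$ if $\theta(0) \neq 0$ and $d\theta(0)$ is
nondegenerate on $\ker \theta(0)$. This condition is unchanged when $\theta$
is multiplied by a unit.
\end{itemize}
Lemma~\ref{lemma:straight} holds with $(A, A_0)$ in place of $(W, W_0)$. In
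type $K$, apply it in $n + 1$ variables to the torus $s + k\tau$.

For a torus $T \sub A$, let $\rho(T) = |X^\circ \cap X^T|/|X^T|$ be the
probability that a $T$-invariant element is nondegenerate.

\begin{lemma}
\label{lemma:forms}
In each of the four types:
\begin{enumerate}
\item[(a)]
$A_0 \cdot \xi = X$ for every $\xi \in X^\circ$, and likewise over
$\bar{k}$;

\item[(b)]
if $s \sub A_0$ and $t \sub A^s$ are tori with $t \cap A_0 = 0$, then
$\rho(s \oplus t)$ depends only on $s$ and the image $U$ of $t$ in $V$, and
it equals $\rho(s)$ when $\dim U \leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Type $W$ is trivial. Put $j = n$ in type $S$, and $j = 2$ in types $H$ and
$K$.

(a) In types $S$ and $H$, contraction $D \mapsto \iota_D \xi$ is an
isomorphism of $O$-modules $W \to \Omega^{j - 1}$, and
$D \cdot \xi = d\iota_D \xi$. Every element of $X$ is $d\eta$ for some
$\eta$ with $\eta(0) = 0$, and then $\eta = \iota_D \xi$ with $D \in W_0$.

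In type $K$, let $\xi = x_0\theta$. Then
\[
(D + f\tau) \cdot \xi
= x_0 \bigl( \iota_D d\theta + f\theta + d(\theta(D)) \bigr).
\]
By nondegeneracy, $(D, f) \mapsto (\iota_D d\theta + f\theta, \theta(D))$ is
an isomorphism of $O$-modules $W \oplus O \to \Omega^1 \oplus O$. Given
$\eta \in \Omega^1$, choose $h \in \fm$ with $dh(0) = \eta(0)$. The preimage
of $(\eta - dh, h)$ lies in $A_0$ and sends $\xi$ to $x_0\eta$.

(b) First suppose that $A = W$, and identify $O$ with $B \otimes O'$
by~\eqref{eq:alpha}. The $t$-invariant $1$-forms on $B$ make up a copy of
$U^*$, and they are closed because $t$ is abelian. Hence the $t$-invariant
forms on $O$ are $\bigwedge U^* \otimes \Omega_{O'}$, with $d$ acting on the
second factor only. At the origin, the differentials of the elements of $O'$
span the annihilator of $U$. It follows that
$\theta \mapsto (\theta(0), d\theta(0))$ maps $(\Omega^{j - 1})^t$ onto
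\begin{equation}
\label{eq:jets}
\textstyle
\bigwedge^{j - 1} V^* \oplus \Lambda_U,
\qquad \text{where }
\Lambda_U = \bigl\{ \beta \in \bigwedge^j V^* : \beta|_U = 0 \bigr\}.
\end{equation}
Now $X^t = d\bigl((\Omega^{j - 1})^t\bigr)$ by exactness. By exactness
again, $\xi \mapsto \xi(0)$ maps $X^{s \oplus t}$ onto $(\Lambda_U)^s$. So
$\rho(s \oplus t)$ is the proportion of nondegenerate elements in
$(\Lambda_U)^s$.

In type $K$, use~\eqref{eq:alpha} in $n + 1$ variables for the torus
$s + k\tau$. Taking $\tau$-invariants gives $O \cong B \otimes (O')^\tau$,
so~\eqref{eq:jets} still holds. The eigenspace of $\tau$ in $E_2$ with
eigenvalue $1$ is a line. Its copy in $O'$ corresponds under $\alpha$ to a
line spanned by an element $y_0$, which is $x_0$ times a unit of $O$. This
line is killed by $t$, and as an $s$-module it is $L = x_0 O/x_0\fm$. Write
the elements of $X$ as $y_0\theta$. Then
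$y_0\theta \mapsto y_0 \otimes (\theta(0), d\theta(0))$ maps
$X^{s \oplus t}$ onto $\bigl( L \otimes (V^* \oplus \Lambda_U) \bigr)^s$,
and $\rho(s \oplus t)$ is the proportion of nondegenerate elements there.

In each case the answer depends only on $s$ and $U$. If $\dim U \leq 1$ then
$\Lambda_U = \Lambda_0$, since $j \geq 2$.
\end{proof}

Finally, we record what we need from structure theory. The stabilizers of
the standard forms in $X^\circ$ are the algebras usually called
$W(n; \underline{1})$, $S(n; \underline{1})$, $H(n; \underline{1})$ and
$K(n; \underline{1})$. In each, the second derived algebra is a simple
restricted ideal, said to be of \demph{Cartan type}. The quotient by it lies
in positive degrees for the standard grading, and so is nil. The simple
ideal is not contained in $A_0$, and its intersection with $A_0$ contains a
nonzero torus of diagonal vector fields. See~\cite{Str}, Chapters~4 and~7.
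Over $\bar{k}$, we will use the following theorems.
\begin{itemize}
\item[(C1)]
If $p > 5$, every simple restricted Lie algebra is of Cartan type or
\demph{classical}, that is, the quotient of $\Lie(G)$ by its centre for a
simply connected almost simple group $G$. This is due to Block and
Wilson~\cite{BW} for $p > 7$; see Premet and Strade~\cite{PS} in general.

\item[(C2)]
In the classical case, the centre of $\Lie(G)$ is a torus, and the simple
quotient has the same automorphisms as $G$~\cite{St61}. The maximal tori of
$\Lie(G)$ are the Lie algebras of the maximal tori of $G$~\cite{Hum}.

\item[(C3)]
A simple restricted algebra of Cartan type has connected automorphism group
(\cite{Wil}; \cite{Str}, Section~7.3). Its maximal tori all have the same
dimension, namely $n$, $n - 1$, $n/2$ or $(n + 1)/2$ in types $W$, $S$, $H$
or $K$ respectively (\cite{Dem1, Dem2}; \cite{Str}, Section~7.5).
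\end{itemize}

\section{The proof}

\begin{thm}
\label{thm:main}
Let $\g$ be a finite-dimensional restricted Lie algebra over a finite field
of characteristic $p > 5$. Then, summing over the maximal tori $T$ of $\g$,
\[
\sum_T |\g^T| = |\g|
\qquad \text{and} \qquad
\sum_T \frac{|\g^T|}{|T|} = |\Nil(\g)|.
\]
\end{thm}

\begin{proof}
The first equation says that $m(\g) = 1$. Suppose that it fails, and choose
a counterexample $\g$ with as few elements as possible, allowing all finite
ground fields of characteristic $p$. Then $\g$ is neither nil nor abelian.
By Lemma~\ref{lemma:zm}, we have $z(\g) \neq 0$, whereas $z(\h) = 0$ for
every smaller algebra $\h$ that is not nil.

\medskip\noindent
\emph{Step 1: $\g$ is simple.}
Let $I$ be any linear subspace of $\g$ containing $[\g, \g]$. If $t$ is a
torus in a subalgebra $\h$, then $t$ acts trivially on $\h/(\h \cap I)$, so
$|(\h \cap I)^t| = |\h \cap I| \, w_\h(t)$. Therefore
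\[
|\h \cap I| \, z(\h) = \sum_{(t, x)} \mu(t),
\]
summed over the tori $t \sub \h$ and the elements $x \in \h \cap I$
commuting with $t$. Multiply by $\mu(\h, \g)$ and sum over all subalgebras
$\h$. A pair $(t, x)$ generates an abelian subalgebra, which is not $\g$, so
the sum of $\mu(\h, \g)$ over the $\h$ containing that pair is $0$. Hence
$\sum_\h \mu(\h, \g) |\h \cap I| z(\h) = 0$, which by minimality reads
\begin{equation}
\label{eq:mobius}
|I| \, z(\g) = - \sum_{\h \text{ nil}} \mu(\h, \g) \, |\h \cap I|.
\end{equation}

Only ideals contribute to the right-hand side. Indeed, suppose that $\h$ is
nil and that its normalizer $\fb$ is a proper subalgebra. For each
subalgebra $\h' \supsetneq \h$, Engel's theorem applied to $\h'/\h$ gives
$\h' \cap \fb \neq \h$. So Weisner's theorem, applied to $\fb$ in the
interval from $\h$ to $\g$, states that $\mu(\h, \g) = 0$. (Normalizers are
used similarly for finite groups; compare~\cite{HIO}.)

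Consequently, if $I$ contains all the nil ideals then the right-hand side
of~\eqref{eq:mobius} is the same for $I$ as for $\g$. Since
$z(\g) \neq 0$, we conclude:
\begin{equation}
\label{eq:key}
\text{no proper subspace of $\g$ contains $[\g, \g]$ and all the nil
ideals.}
\end{equation}

Suppose that $\g$ has an ideal $J$ other than $0$ and $\g$.
By~\eqref{eq:key}, $\g/J$ is not a torus. So each algebra $\g_R$ in
Lemma~\ref{lemma:quot} is smaller than $\g$, as is $\g/J$, giving the
contradiction
\[
m(\g) = \sum_R w_{\g/J}(R) \, m(\g_R) = m(\g/J) = 1.
\]
Thus there is no such $J$. In particular, $0$ is the only nil ideal, so
$\g = [\g, \g]$ by~\eqref{eq:key}. Now let $J$ be a nonzero ideal of the
underlying ordinary Lie algebra. Its closure $J_p$ under the $p$-map is an
ideal, so $J_p = \g$, and $\g = [J_p, J_p] \sub J$. Hence $\g$ is simple.

The centroid of $\g$ is a finite field $k'$ containing $k$. As $\g$ has zero
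centre, its $p$-map makes it a restricted Lie algebra over $k'$. The
$k'$-span of a torus is a torus, so the maximal tori over $k$ and over $k'$
coincide, and the mass is the same over both fields. Replacing $k$ by $k'$,
we may assume that $\g \otimes \bar{k}$ is simple; by Lemma~\ref{lemma:zm},
we still have $z(\g) \neq 0$. By (C1), there are two cases.

\medskip\noindent
\emph{Step 2: $\g \otimes \bar{k}$ is not classical.}
If it is, then (C2) and Galois descent show that $\g$ is the quotient of
$\Lie(G)$ by a central torus, for some simply connected almost simple group
$G$ over $k$. By Lemma~\ref{lemma:cent}, $m(\g) = m(\Lie(G))$. Since
$p > 3$, no root of $G$ has zero differential. So the Lie algebra of a
maximal torus of $G$ is its own centralizer in $\Lie(G)$, and the torus can
be recovered from it as the identity component of its centralizer in $G$.

It follows from (C2) that the maximal tori of $\Lie(G)$ correspond
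bijectively to the maximal $k$-tori of $G$, and that each has weight
$q^{r - \dim G}$, where $r$ is the rank. Steinberg's theorem~\cite{St68}
says that there are $q^{\dim G - r}$ of them. Hence $m(\g) = 1$, a
contradiction.

\medskip\noindent
\emph{Step 3: $\g \otimes \bar{k}$ is not of Cartan type.}
If it is, take the corresponding $A$, $A_0$ and $X$. For $\xi \in X^\circ$,
let $A_\xi$ be its stabilizer in $A$, and let $\g_\xi$ be the second derived
algebra of $A_\xi$.

We first check that $\g_\xi \cong \g$. The automorphisms of
$O \otimes \bar{k}$, together in type $K$ with the rescalings of $x_0$ by
units, form an algebraic group with Lie algebra $A_0 \otimes \bar{k}$. By
Lemma~\ref{lemma:forms}(a), every orbit of a nondegenerate element is open
in $X \otimes \bar{k}$, so there is just one such orbit. Hence $\g_\xi$ and
$\g$ become isomorphic over $\bar{k}$. By (C3) and Lang's theorem, they are
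already isomorphic over $k$. The isomorphism respects the $p$-maps, as the
centres are zero.

Comparison with the standard form also shows that $A_\xi/\g_\xi$ is nil, and
that $\g_\xi \cap A_0$ is a proper subalgebra of $\g_\xi$ which is not nil.
So by~\eqref{eq:nilquot} and minimality,
\begin{equation}
\label{eq:values}
z(A_\xi) = z(\g),
\qquad
z(A_\xi \cap A_0) = z(\g_\xi \cap A_0) = 0.
\end{equation}

Now we average over $\xi$. Let $\fb$ be either $A$ or $A_0$, and let
$T \sub \fb$ be a torus killing $\xi \in X^\circ$. By
Lemma~\ref{lemma:forms}(a), there is an exact sequence of $T$-modules
$0 \to A_\xi \cap \fb \to \fb \to X \to 0$. Hence
$w_{A_\xi \cap \fb}(T) = w_\fb(T) |X|/|X^T|$. Summing over $\xi$ and over
all tori $T$ gives
\begin{equation}
\label{eq:average}
\frac{1}{|X|} \sum_{\xi \in X^\circ} z(A_\xi \cap \fb)
=
\sum_{T \sub \fb} \mu(T) \, w_\fb(T) \, \rho(T).
\end{equation}
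Call this number $Z(\fb)$. By~\eqref{eq:values}, $Z(A) \neq 0$ and
$Z(A_0) = 0$.

On the other hand, Lemma~\ref{lemma:split} lets us separate each torus into
a part that fixes the origin and a part that moves it:
\[
Z(A) = \sum_{s \sub A_0} \mu(s) \, w_A(s)
\sum_{\substack{t \sub A^s \\ t \cap A_0 = 0}}
\mu(t) \, w_{A^s}(t) \, \rho(s \oplus t).
\]
Group the tori $t$ by their image $U \sub V^s$ and the torus structure
$\Phi$ that they induce on it. By Lemma~\ref{lemma:forms}(b), we may write
$\rho(s \oplus t) = \rho(s, U)$. Lemma~\ref{lemma:straight} then turns the
inner sum into
\[
\sum_{U \sub V^s} \rho(s, U) \, |V^s|^{-\dim U} \sum_\Phi \mu(U, \Phi).
\]
By Lemma~\ref{lemma:torsor}, only $U = 0$ and the $(|V^s| - 1)/(q - 1)$
lines contribute, and for these, $\rho(s, U) = \rho(s)$. So the inner sum is
\[
\rho(s) \biggl( 1 - \frac{|V^s| - 1}{|V^s|} \biggr)
= \frac{\rho(s)}{|V^s|}.
\]
Exactness gives $w_A(s) = w_{A_0}(s) |V^s|/|V|$, so
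$Z(A) = Z(A_0)/|V| = 0$. This contradiction proves the first equation of
the theorem.

\medskip\noindent
\emph{Step 4: counting the nilpotents.}
Now let $\g$ be arbitrary. We deduce the second equation by induction on
$|\g|$, using an argument known in the reductive case (compare~\cite{Leh}).
By the Fitting decomposition, an element of $\g$ amounts to a semisimple
element $y$ together with a nilpotent element of $\g^t$, where $t$ is the
torus generated by $y$. For $y \neq 0$, Lemma~\ref{lemma:cent} and the
inductive hypothesis for $\g^t/t$ give
$|\Nil(\g^t)| = \sum_{T \ni y} |\g^T|/|T|$. Therefore
\[
|\g| = |\Nil(\g)| + \sum_T \bigl( |T| - 1 \bigr) \frac{|\g^T|}{|T|}.
\]
Subtracting the first equation leaves the second.
\end{proof}

\begin{cor}
\label{cor:main}
Let $\g$ be a finite-dimensional restricted Lie algebra over
$\mathbb{F}_q$, of characteristic $p > 5$, and let $r$ be the largest
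dimension of a torus in $\g$. A uniformly random element of $\g$ is
nilpotent with probability at least $q^{-r}$, with equality if and only if
every maximal torus has dimension $r$. In particular, if $\g$ is simple then
it has exactly $q^{\dim\g - r}$ nilpotent elements.
\end{cor}

\begin{proof}
The probability is $\sum_T w_\g(T) q^{-\dim T}$, and the weights are
positive with sum $1$. For simple $\g$, pass to the centroid as in Step~1.
Maximal tori remain maximal over the algebraic closure, where by (C1)--(C3)
they all have the same dimension.
\end{proof}

\paragraph{Remarks}
Without simplicity, the number of nilpotents need not be a power of $q$.
Take $n = 2$, and let $\g \sub W$ be the stabilizer of the form
$(1 + x_1)^{-1} (1 + x_2)^{-1} \, dx_1 \wedge dx_2$. It contains the
$2$-dimensional torus spanned by the fields $(1 + x_i)\partial_i$, and by
(C3), no larger one. The subalgebra $\g \cap W_0$ maps onto
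$\mathfrak{sl}_2$ with nil kernel, so its maximal tori are $1$-dimensional
and kill no nonzero vector of $V$. Their centralizers therefore lie in
$W_0$, which makes them maximal in $\g$. By Theorem~\ref{thm:main}, the
probability of nilpotence lies strictly between $q^{-2}$ and $q^{-1}$.

We have not proved the theorem for $p \leq 5$. Steps~1 and~4 are valid for
all $p$, so if either equation fails in some characteristic, then the first
fails for an absolutely simple restricted Lie algebra of that
characteristic. Steps~2 and~3 are valid for $p = 5$ as well, where
by~\cite{PS} a smallest counterexample would have to be a form of the
$125$-dimensional Melikian algebra.

\begin{thebibliography}{99}
\small

\bibitem{BW}
R.~E. Block and R.~L. Wilson.
Classification of the restricted simple Lie algebras.
\emph{J. Algebra} 114 (1988), 115--259.

\bibitem{Chen}
C.~Chen.
The nilpotent variety of $W(1;n)_p$ is irreducible.
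arXiv:1707.02881, 2017.

\bibitem{Cra}
H.~H. Crapo.
The M\"obius function of a lattice.
\emph{J. Combin. Theory} 1 (1966), 126--131.

\bibitem{Dem1}
S.~P. Demu\v{s}kin.
Cartan subalgebras of the simple Lie $p$-algebras $W_n$ and $S_n$.
\emph{Siberian Math. J.} 11 (1970), 233--245.

\bibitem{Dem2}
S.~P. Demu\v{s}kin.
Cartan subalgebras of simple nonclassical Lie $p$-algebras.
\emph{Math. USSR Izv.} 6 (1972), 905--924.

\bibitem{FH}
N.~J. Fine and I.~N. Herstein.
The probability that a matrix be nilpotent.
\emph{Illinois J. Math.} 2 (1958), 499--504.

\bibitem{Hall}
P.~Hall.
The Eulerian functions of a group.
\emph{Quart. J. Math.} 7 (1936), 134--151.

\bibitem{HIO}
T.~Hawkes, I.~M. Isaacs and M.~\"Ozaydin.
On the M\"obius function of a finite group.
\emph{Rocky Mountain J. Math.} 19 (1989), 1003--1034.

\bibitem{Hum}
J.~E. Humphreys.
Algebraic groups and modular Lie algebras.
\emph{Mem. Amer. Math. Soc.} 71 (1967).

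\bibitem{Joy}
A.~Joyal.
Une th\'eorie combinatoire des s\'eries formelles.
\emph{Adv. Math.} 42 (1981), 1--82.

\bibitem{Kap}
I.~Kaplansky.
Nilpotent elements in Lie algebras.
\emph{J. Algebra} 133 (1990), 467--471.

\bibitem{Leh}
G.~I. Lehrer.
Rational tori, semisimple orbits and the topology of hyperplane complements.
\emph{Comment. Math. Helv.} 67 (1992), 226--251.

\bibitem{Lei}
T.~Leinster.
The probability that an operator is nilpotent.
\emph{Amer. Math. Monthly} 128 (2021), 371--375; arXiv:1912.12562.

\bibitem{Pre}
A.~Premet.
The theorem on restriction of invariants, and nilpotent elements in $W_n$.
\emph{Math. USSR Sb.} 73 (1992), 135--159.

\bibitem{PS}
A.~Premet and H.~Strade.
Simple Lie algebras of small characteristic VI. Completion of the
classification.
\emph{J. Algebra} 320 (2008), 3559--3604.

\bibitem{Skr}
S.~Skryabin.
Nilpotent elements in the Jacobson--Witt algebra over a finite field.
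\emph{Transform. Groups} 19 (2014), 927--940.

\bibitem{Spr}
T.~A. Springer.
The Steinberg function of a finite Lie algebra.
\emph{Invent. Math.} 58 (1980), 211--215.

\bibitem{Sta}
R.~P. Stanley.
\emph{Enumerative Combinatorics}, volume~1, second edition.
Cambridge University Press, 2012.

\bibitem{St61}
R.~Steinberg.
Automorphisms of classical Lie algebras.
\emph{Pacific J. Math.} 11 (1961), 1119--1129.

\bibitem{St68}
R.~Steinberg.
Endomorphisms of linear algebraic groups.
\emph{Mem. Amer. Math. Soc.} 80 (1968).

\bibitem{Str}
H.~Strade.
\emph{Simple Lie Algebras over Fields of Positive Characteristic I:
Structure Theory}.
De Gruyter, 2004.

\bibitem{SF}
H.~Strade and R.~Farnsteiner.
\emph{Modular Lie Algebras and Their Representations}.
Marcel Dekker, 1988.

\bibitem{Wei}
J.~Wei.
The nilpotent variety and invariant polynomial functions in the Hamiltonian
algebra.
arXiv:1401.6532, 2014.

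\bibitem{Wil}
R.~L. Wilson.
Automorphisms of graded Lie algebras of Cartan type.
\emph{Comm. Algebra} 3 (1975), 591--613.

\end{thebibliography}

\end{document}
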